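\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Bounding marginal densities without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dann, Paouris and Pivovarov showed that a bound on a probability density on $\R^n$ is inherited, up to small exceptional sets, by most of its marginals. We give a short, self-contained proof of their theorem, with the same probabilities and with explicit constants. The original argument depends on affine isoperimetric inequalities for functions, which come from multiple-integral rearrangement. We replace these by one fact of linear algebra: among any $2d$ vectors in $\R^d$, one lies in the ellipsoid generated by the others.
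\end{abstract}

\section{Introduction}

This note concerns the following question: how large can the marginals of a bounded density be on a typical subspace? Let $\mu$ be a probability measure on $\R^n$ with density $f$, and let $E$ belong to the Grassmannian $G_{n,k}$ of $k$-dimensional subspaces. The image $\pi_E(\mu)$ of $\mu$ under the orthogonal projection $P_E$ has density
\begin{equation}\label{eqn:marginal}
f_{\pi_E(\mu)}(x)=\int_{x+E^\perp}f(y)\,dy\qquad(x\in E).
\end{equation}

For a product of one-dimensional densities, each bounded by $M$, Rudelson and Vershynin \cite{RV} obtained the bound $(CM)^k$ on every $E\in G_{n,k}$. No bound in terms of $\norm{f}_\infty$ alone can hold on every subspace. Dann, Paouris and Pivovarov \cite[Theorem 1.1]{DPP} proved that such a bound does hold on most subspaces, in the sense of the Haar probability measure $\mu_{n,k}$. We state their theorem with the constant that our proof gives.

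\begin{theorem}\label{thm:main}
Let $1\ls k\ls n-1$, and let $\mu$ be a probability measure on $\R^n$ whose density $f$ is bounded. There is a set $\mathcal A\subseteq G_{n,k}$ with $\mu_{n,k}(\mathcal A)\gr1-2e^{-kn}$ such that, whenever $E\in\mathcal A$, the inequality
\[
f_{\pi_E(\mu)}(x)^{1/k}\ls 10e^2\,\norm{f}_\infty^{1/n}
\]
holds for all $x\in E$ outside a set of $\pi_E(\mu)$-measure less than $e^{-kn}$.
\end{theorem}

We also prove the more general form \cite[Theorem 6.1]{DPP}, which allows arbitrary deviation parameters and includes a small-ball estimate (Theorem \ref{thm:general} below).

The proof in \cite{DPP} uses two sharp inequalities for functions. One extends the inequality of Busemann--Straus \cite{BS} and Grinberg \cite{Grinberg} for linear sections of a convex body, and the other extends that of Schneider \cite{Schneider} for affine sections. They are deduced from functional versions \cite{PP} of the random simplex inequalities of Busemann \cite{Busemann} and Groemer \cite{Groemer}. Those in turn depend on Christ's form \cite{Christ} of the Rogers--Brascamp--Lieb--Luttinger rearrangement inequality. Newer proofs of Busemann's intersection inequality, which is the case of hyperplane sections, also proceed by symmetrization; see \cite{PPS} and the references there.

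For Theorem \ref{thm:main}, linear sections are enough, and a factor $C^{kn}$ can be given away. Thus all we need is the following estimate.

\begin{theorem}\label{thm:sections}
Let $1\ls k\ls n-1$ and $d=n-k$. Every bounded integrable function $f\gr0$ on $\R^n$ satisfies
\[
\int_{G_{n,d}}\left(\int_H f(x)\,dx\right)^n d\mu_{n,d}(H)\ls 10^{kn}\,\norm{f}_\infty^{k}\,\norm{f}_1^{d}.
\]
\end{theorem}

As in Busemann's work and in \cite{DPP}, the Blaschke--Petkantschin formula reduces this to a lower bound for a random determinant. Our contribution is a proof of that bound in a few lines. We sample $2d$ points instead of $d$. One of them must lie in the ellipsoid generated by the others, so by symmetry the last one does so with probability at least $1/(2d)$. Since the density is bounded, the ellipsoid must have large expected volume. By the Cauchy--Binet formula, this volume is controlled by determinants.

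Several earlier ideas are close to this one. Gressman \cite{Gressman} bounded random determinants from below in terms of the measures of ellipsoids. His inductive argument loses a factor exponential in $d^2$, whereas we can afford only $C^d$. Chasapis, Giannopoulos and Liakopoulos \cite{CGL} combined the Blaschke--Petkantschin formula with Blaschke's identity for the second moment of a random determinant, and estimated the constant in the formula by testing it on a ball. Second moments can be used when $k\gr2$; for $k=1$ they appeal to a reverse H\"older inequality that requires log-concavity. The linear algebra fact that we use is known from the theory of volumetric spanners \cite{HKM}, \cite{BMV} (see \cite[Theorem A]{Malykhin} for the bound $2d-1$). Leaving out one point of a sample is a standard device, familiar from Efron's identity \cite{Efron}.

\medskip
\noindent{\bf Organization:} Section \ref{section:prelim} fixes notation and proves the form of the Blaschke--Petkantschin formula that we need. The determinant bound is in Section \ref{section:det}, and Theorem \ref{thm:sections} is derived from it in Section \ref{section:Gnk}. Section \ref{section:marginals} contains the bounds for marginals. In the concluding remarks, which the preceding proofs do not use, we show how the two sharp inequalities of \cite{DPP} can also be obtained without multiple-integral rearrangement.

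\section{Preliminaries}\label{section:prelim}

We write $\abs{\cdot}$ for both the Euclidean norm and Lebesgue measure, $B_2^d$ for the closed unit ball of $\R^d$, and $\omega_d$ for its volume. Integration against the Haar probability measure on a Grassmannian is denoted by $dE$ or $dH$. All functions are Borel, and we choose the version of a bounded function $f\gr0$ so that $f\ls\norm{f}_\infty$ everywhere. The matrix with columns $x_1,\dots,x_N$ is denoted by $[x_1\cdots x_N]$.

For $g\gr0$ on a $d$-dimensional Euclidean space $H$ and $p\gr1$, put
\[
\Delta^0_p(g)=\int_{H^d}\abs{\det[x_1\cdots x_d]}^p\prod_{i=1}^d g(x_i)\,dx_1\dots dx_d,
\]
where the determinant is computed in an orthonormal basis of $H$. The next lemma is the classical Blaschke--Petkantschin formula \cite[Section 7.2]{SW}. We do not need the value of the constant, so the usual invariance argument suffices.

\begin{lemma}\label{lemma:BP}
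Let $1\ls d\ls n-1$. There is a constant $c_{n,d}\in(0,\infty)$ such that, for every $f\gr0$ on $\R^n$,
\begin{equation}\label{eqn:BP}
\left(\int_{\R^n}f(x)\,dx\right)^d=c_{n,d}\int_{G_{n,d}}\Delta^0_{n-d}(f|_H)\,dH.
\end{equation}
\end{lemma}

\begin{proof}
On the set of $n\times d$ matrices $X$ of rank $d$, let $D(X)=\det(X^TX)^{1/2}$ and consider the two non-zero Radon measures
\[
\psi\mapsto\int_{(\R^n)^d}\psi(X)\,\frac{dX}{D(X)^n},\qquad
\psi\mapsto\int_{G_{n,d}}\int_{H^d}\psi(X)\,\frac{dX}{D(X)^d}\,dH.
\]
Both are invariant under $X\mapsto UXT^{-1}$ for $(U,T)\in O(n)\times GL(d)$. Indeed, right multiplication by $T$ scales $D$ by $\abs{\det T}$, and it scales Lebesgue measure on $(\R^n)^d$ and on $H^d$ by $\abs{\det T}^n$ and $\abs{\det T}^d$, respectively. The action is transitive, so the two measures are proportional, by uniqueness of the invariant measure on a homogeneous space. Now take $\psi(X)=D(X)^n\prod_i f(x_i)$, where $X=[x_1\cdots x_d]$.
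\end{proof}

Let $\gamma_d(x)=e^{-\pi\abs{x}^2}$, a Gaussian probability density on $\R^d$. Integrating it over the centered ball of radius $\sqrt{a/(2\pi)}$ gives
\begin{equation}\label{eqn:ball}
\omega_d\left(\frac{a}{2\pi}\right)^{d/2}\ls e^{a/2}\qquad(a>0).
\end{equation}
If $Z$ has density $\gamma_d$ and $k$ is a positive integer, the formula for chi-square moments and the arithmetic-geometric mean inequality give
\begin{equation}\label{eqn:moment}
\E\abs{Z}^{2k}=\frac{d(d+2)\cdots(d+2k-2)}{(2\pi)^k}\ls\left(\frac{d+k}{2\pi}\right)^k.
\end{equation}

\section{A functional inequality for random determinants}\label{section:det}

The \emph{ellipsoid generated by} $x_1,\dots,x_N\in\R^d$ is the possibly degenerate ellipsoid
\[
[x_1\cdots x_N]B_2^N=\Bigl\{\sum_i a_ix_i:\sum_i a_i^2\ls1\Bigr\}.
\]
Suppose that $N\gr d$ and write $Y=[x_1\cdots x_N]$. By the singular value decomposition and the Cauchy--Binet formula,
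\begin{equation}\label{eqn:CB}
\abs{YB_2^N}=\omega_d\det(YY^T)^{1/2}=\omega_d\Bigl(\sum_{I}(\det Y_I)^2\Bigr)^{1/2}\ls\omega_d\sum_I\abs{\det Y_I},
\end{equation}
where $Y_I$ runs over the $\binom Nd$ submatrices formed by $d$ columns of $Y$.

\begin{lemma}\label{lemma:2d}
Among any vectors $x_1,\dots,x_{2d}\in\R^d$, one lies in the ellipsoid generated by the others.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $\R^{2d}$ onto the kernel of $[x_1\cdots x_{2d}]$. Its trace is at least $d$, so some diagonal entry $P_{jj}$ is at least $1/2$. The $j$-th column $a$ of $P$ belongs to the kernel and satisfies $\abs{a}^2=a_j\gr1/2$. Hence
\[
x_j=-\sum_{i\ne j}\frac{a_i}{a_j}\,x_i
\qquad\text{and}\qquad
\sum_{i\ne j}\frac{a_i^2}{a_j^2}=\frac1{a_j}-1\ls1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:det}
Let $M>0$ and $g:\R^d\to[0,M]$. For every $p\gr1$,
\[
\left(\int_{\R^d}g(x)\,dx\right)^{d+p}\ls(6^d\omega_dM)^p\,\Delta_p^0(g).
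\]
\end{proposition}

\begin{proof}
By monotone convergence, and by scaling $g$ and $M$ together, we may assume that $\int g=1$. Let $X_1,\dots,X_{2d}$ be independent with density $g$, and let $\mathcal E_j$ be the ellipsoid generated by the $X_i$ with $i\ne j$. The $2d$ events $\{X_j\in\mathcal E_j\}$ are equally likely, and by Lemma \ref{lemma:2d} at least one of them occurs. Since $X_{2d}$ is independent of $\mathcal E_{2d}$ and has density at most $M$, we obtain from \eqref{eqn:CB} that
\[
\frac1{2d}\ls\mathbb P(X_{2d}\in\mathcal E_{2d})\ls M\,\E\abs{\mathcal E_{2d}}
\ls M\omega_d\binom{2d-1}{d}\,\E\abs{\det[X_1\cdots X_d]}.
\]
Now $2d\binom{2d-1}{d}\ls\frac d2\,4^d\ls6^d$, so $1\ls6^d\omega_dM\,\E\abs{\det[X_1\cdots X_d]}$. Raise this to the power $p$ and apply Jensen's inequality.
\end{proof}

\section{An integral inequality on the Grassmannian}\label{section:Gnk}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
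Apply Proposition \ref{prop:det} to $f|_H$, with $p=k$ and $M=\norm{f}_\infty$, and integrate over $H\in G_{n,d}$. By \eqref{eqn:BP},
\[
\int_{G_{n,d}}\left(\int_Hf(x)\,dx\right)^ndH\ls6^{kd}\,\frac{\omega_d^k}{c_{n,d}}\,\norm{f}_\infty^k\,\norm{f}_1^d.
\]
To estimate the constant, use \eqref{eqn:BP} for $\gamma_n$, whose restriction to each $H$ is a copy of $\gamma_d$. Hadamard's inequality $\abs{\det[x_1\cdots x_d]}\ls\prod_i\abs{x_i}$, the Cauchy--Schwarz inequality and \eqref{eqn:moment} yield
\[
\frac1{c_{n,d}}=\Delta^0_k(\gamma_d)\ls\bigl(\E\abs{Z}^k\bigr)^d\ls\left(\frac n{2\pi}\right)^{kd/2}.
\]
Thus $\omega_d^k/c_{n,d}\ls e^{kn/2}$, by \eqref{eqn:ball} with $a=n$. The theorem follows because $d\ls n$ and $6\sqrt e<10$.
\end{proof}

\section{Bounds for marginals}\label{section:marginals}

Theorem \ref{thm:main} is the case $s=t=e$ of part (i) of the next statement, which is \cite[Theorem 6.1]{DPP} with explicit constants.

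\begin{theorem}\label{thm:general}
Let $\mu$, $f$ and $k$ be as in Theorem \ref{thm:main}, and let $s>1$. There is a set $\mathcal A_s\subseteq G_{n,k}$ with $\mu_{n,k}(\mathcal A_s)\gr1-2s^{-kn}$ such that each $E\in\mathcal A_s$ has the following properties.
\begin{itemize}
\item[(i)] For every $t>1$, the set
\[
\mathcal B_t=\bigl\{x\in E:f_{\pi_E(\mu)}(x)^{1/k}>10st\,\norm{f}_\infty^{1/n}\bigr\}
\]
does not contain the origin, and $\pi_E(\mu)(\mathcal B_t)<t^{-kn}$.
\item[(ii)] For every $z\in E$ and $\varepsilon>0$,
\[
\pi_E(\mu)\bigl(\{x\in E:\abs{x-z}\ls\varepsilon\sqrt k\}\bigr)\ls\bigl(42s\varepsilon\norm{f}_\infty^{1/n}\bigr)^{kn/(n+1)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $f_E=f_{\pi_E(\mu)}$ and $L=10\norm{f}_\infty^{1/n}$. For $y\in\R^n$, formula \eqref{eqn:marginal} says that $f_E(P_Ey)$ is the integral of $f(y+\cdot)$ over $E^\perp$. When $E$ is Haar distributed on $G_{n,k}$, so is $E^\perp$ on $G_{n,n-k}$. Theorem \ref{thm:sections} therefore gives
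\[
\int_{G_{n,k}}f_E(P_Ey)^n\,dE\ls L^{kn}\qquad(y\in\R^n).
\]
We use this once with $y=0$, and once after integrating in $y$ against $\mu$. By Fubini's theorem and Markov's inequality, the set $\mathcal A_s$ of those $E$ for which
\begin{equation}\label{eqn:good}
f_E(0)^n\ls(sL)^{kn}\qquad\text{and}\qquad\int_Ef_E^n\,d\pi_E(\mu)\ls(sL)^{kn}
\end{equation}
has measure at least $1-2s^{-kn}$.

Fix $E\in\mathcal A_s$. On $\mathcal B_t$ we have $f_E^n>(stL)^{kn}$, so (i) follows from \eqref{eqn:good} and Markov's inequality. The integral in \eqref{eqn:good} equals $\int_Ef_E(x)^{n+1}dx$. Hence H\"older's inequality shows that, for every Borel set $S\subseteq E$,
\[
\pi_E(\mu)(S)=\int_Sf_E(x)\,dx\ls\bigl((sL)^k\abs{S}\bigr)^{n/(n+1)}.
\]
By \eqref{eqn:ball} with $d=a=k$, a ball of radius $\varepsilon\sqrt k$ in $E$ has volume at most $(\varepsilon\sqrt{2\pi e})^k$. Since $10\sqrt{2\pi e}<42$, this proves (ii).
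\end{proof}

\subsection{Concluding remarks}

The proof of Theorem \ref{thm:main} is now complete. If sharp constants are wanted in the integral inequalities, we do use symmetrization, but only of convex bodies. We indicate this by proving \cite[Theorems 1.2 and 1.3]{DPP}; we do not treat the characterization of equality given in that paper. Let $M_{n,d}$ be the set of affine subspaces $F=y+H$, where $H\in G_{n,d}$ and $y\in H^\perp$, with the measure $dF=dy\,dH$. We read $0/0$ as $0$.

\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem \ref{thm:sections},
\begin{align*}
\int_{G_{n,d}}\frac{(\int_Hf)^n}{\norm{f|_H}_\infty^k}\,dH&\ls\frac{\omega_d^n}{\omega_n^d}\,\norm{f}_1^d,\\
\int_{M_{n,d}}\frac{(\int_Ff)^{n+1}}{\norm{f|_F}_\infty^k}\,dF&\ls\frac{\omega_d^{n+1}\,\omega_{n(d+1)}}{\omega_n^{d+1}\,\omega_{d(n+1)}}\,\norm{f}_1^{d+1}.
\end{align*}
\end{theorem}

We handle the two cases together. In the linear case let $N=d$ and $V=\det[x_1\cdots x_d]$. In the affine case let $N=d+1$, and let $V$ be the determinant of $[x_1\cdots x_{d+1}]$ with a row of ones appended. For non-negative functions on $\R^d$, set
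\[
J(g_1,\dots,g_N)=\int_{(\R^d)^N}\abs{V}^k\prod_{i=1}^Ng_i(x_i)\,dx_1\dots dx_N,\qquad J(g)=J(g,\dots,g).
\]

\begin{proposition}\label{prop:sharp}
If $g:\R^d\to[0,M]$, then $M^kJ(g)\gr\bigl(\omega_d^{-1}\int g\bigr)^{N+k}J(\one_{B_2^d})$.
\end{proposition}

The first step of the proof is the bathtub principle \cite[Theorem 1.14]{LL}; see Haddad \cite{Haddad} for related passages between functions and convex bodies. The second step is the argument of Busemann \cite{Busemann} and Groemer \cite{Groemer}. It uses the classical fact that every convex body has a sequence of iterated Steiner symmetrals, about hyperplanes through the origin, which converges in the Hausdorff metric to the centered ball of the same volume \cite[Section 9.1]{Gruber}.

\begin{proof}
We may assume that $M=1$, that $g$ has bounded support, and that $m=\int g>0$. By dilation, the claim is then $J(g)\gr J(\one_B)$, where $B$ is the centered ball of volume $m$.

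\emph{Step 1.} Let $g_1,\dots,g_N$ have values in $[0,1]$, bounded support and integral $m$. Integrating out $x_2,\dots,x_N$, write $J(g_1,\dots,g_N)=\int\phi\,g_1$. We have $V=\langle x_1,w\rangle+b$, where $w$ and $b$ are polynomials in $x_2,\dots,x_N$, and $\langle x_1,w\rangle$ is a non-zero polynomial whenever $x_1\ne0$. Thus $\phi$ is convex and tends to infinity at infinity. Let $r$ be the least number with $\abs{\{\phi\ls r\}}\gr m$. There is a convex body $K$ of volume $m$ with $\{\phi<r\}\subseteq K\subseteq\{\phi\ls r\}$: take $\{\phi\ls r\}$ if $r>\min\phi$, and a suitable homothetic copy of it otherwise. Then
\[
\int\phi\,(g_1-\one_K)=\int(\phi-r)(g_1-\one_K)\gr0,
\]
since the last integrand is non-negative. Repeating this in each argument, we find convex bodies $K_i$ of volume $m$ with $J(g)\gr J(\one_{K_1},\dots,\one_{K_N})$.

\emph{Step 2.} Fix a unit vector $u$ and write $x_i=y_i+(h_i+t_i)u$, where $y_i\in u^\perp$ and $y_i+h_iu$ is the midpoint of the chord of $K_i$ over $y_i$. For fixed $y_1,\dots,y_N$, the vector $t=(t_i)$ ranges over an origin-symmetric box $Q$, and $V=\ell(t)+\ell(h)$ for a linear form $\ell$. By symmetry and convexity,
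\[
\int_Q\abs{\ell(t)+\ell(h)}^kdt=\int_Q\frac{\abs{\ell(t)+\ell(h)}^k+\abs{\ell(t)-\ell(h)}^k}{2}\,dt\gr\int_Q\abs{\ell(t)}^kdt.
\]
So simultaneous Steiner symmetrization of the $K_i$ about $u^\perp$ does not increase $J$. Given $\lambda\in(0,1)$, finitely many such symmetrizations make $K_1$ contain $\lambda B$, and further ones preserve this inclusion. Treating $K_2,\dots,K_N$ in turn gives $J(g)\gr J(\one_{\lambda B})$. Let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply \eqref{eqn:BP} to $f(z+\cdot)$, multiply by $f(z)$, and integrate in $z$, splitting $z$ along $H$ and $H^\perp$. This gives the affine counterpart of \eqref{eqn:BP},
\[
\norm{f}_1^{d+1}=c_{n,d}\int_{M_{n,d}}J(f|_F)\,dF\qquad(N=d+1).
\]
Now apply Proposition \ref{prop:sharp} to each section of $f$, with $M$ equal to the essential supremum on that section, and integrate. In both cases, the left-hand side in Theorem \ref{thm:sharp} is at most $C\norm{f}_1^N$, where $C=\omega_d^{N+k}/(c_{n,d}J(\one_{B_2^d}))$. For $f=\one_{B_2^n}$ equality holds on every section, so this function determines $C$. In the linear case we get $C\omega_n^d=\omega_d^n$. In the affine case we get
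\[
C\omega_n^{d+1}=\omega_d^{n+1}\int_{B_2^k}(1-\abs{y}^2)^{d(n+1)/2}\,dy=\omega_d^{n+1}\,\frac{\omega_{n(d+1)}}{\omega_{d(n+1)}},
\]
by slicing the unit ball of dimension $k+d(n+1)=n(d+1)$.
\end{proof}

\end{document}
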